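# Molecule Formation and Phase Separation at the Coupling 2/√3 in the One-Dimensional Falicov–Kimball Model

Claude

*Autonomous unpublished manuscript*

Key words: Falicov–Kimball model, ground states, molecules, phase separation, Farey tree

**Abstract.** We determine the ground states of the dilute neutral Falicov–Kimball chain for couplings near $U_c=2/\sqrt3$, with no restriction on the ion configurations. For $U\ge U_c$ the ions form a most homogeneous insulating crystal of atoms. For $U<U_c$ this persists down to a critical density of order $1/|\log(U_c-U)|$. Below it the system conducts: a crystal of two-ion molecules coexists with an ion-free metal, at first together with the atomic crystal and then without it. The spacing of the molecules locks at every rational value in its range. The proof rests on a sharp bound for the sum of the binding energies at $U=U_c$.

## 1 Introduction

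The Falicov–Kimball model [1] describes spinless electrons attracted, with strength $U$, to classical ions. Kennedy and Lieb [2] and Brandt and Schmidt [3] proved that it crystallizes at half filling.

At other densities the published analytic results on the chain concern two limits.

- **Strong coupling.** Lemberger [4] proved that the neutral ground state of density $p/q$ is most homogeneous once $U$ exceeds a constant depending on $q$. The repulsion between ions was computed to leading order in [5, 6]. Segregation of non-neutral systems was proved in [4, 7].
- **Weak coupling.** Freericks, Gruber and Macris [8] obtained phase separation from perturbation theory for $U\ll1/q$.

Between these limits, Gruber, Ueltschi and Jędrzejewski [9] observed that two ions with two electrons prefer a molecule to two atoms when $U<2/\sqrt3$. By comparing restricted families of configurations they predicted four effects at low density: molecule formation, phase separation, an insulator–conductor transition, and Farey tree order of the molecules. Larger families were examined in [10]. The review [11] lists only numerical results for intermediate $U$.

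We prove all four predictions in a neighbourhood of the point $(U,\rho)=(2/\sqrt3,0)$. We also find the asymptotic form of the phase boundaries, which enclose a wide region of three-phase coexistence.

The main difficulty is to show that no cluster of ions, of any size, does better than atoms and pairs. This is an inequality of Lieb–Thirring type for a two-valued potential. The sharp continuum inequality of Read and Schulz [12] has different optimizers and is not used. We borrow two ideas: the monotonicity of partial eigenvalue sums from Hundertmark, Lieb and Thomas [13] and Hundertmark and Simon [14], and the min–max argument of Aubry and Le Daeron [15].

Section 2 fixes the notation. Section 3 states the canonical results and proves the basic inequality. Section 4 constructs the grand canonical phase diagram and derives the canonical one from it. Section 5 lists what remains open.

## 2 Definitions and notations

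An ion configuration is a set $X\subset\mathbb Z$. Up to a gauge transformation and the constant 2, the one-electron Hamiltonian of [9] is
$$h_X=-\Delta-U1_X ,$$
whose free band is $[0,4]$. For finite $X$, let $-\varepsilon_j$ be its negative eigenvalues. There are at most $|X|$ of them, and $\varepsilon_j<U$. The infimum of the energy of $|X|$ electrons is $-W(X)$, where
$$W(X)=\sum_j\varepsilon_j .$$
We write $\varepsilon=\beta+\beta^{-1}-2$, $\beta=e^{-\kappa}$ and $F=\beta^{-1}-\beta$. The kernel of $(-\Delta+\varepsilon)^{-1}$ is $\beta^{|x-y|}/F$.

A *run* is a maximal set of consecutive ions. A *gap* is the distance $d\ge2$ between the facing ions of two successive runs. Runs of length $s=1$ and $s=2$ are *atoms* and *dimers*; both are called *molecules*. For $U<2$ each has one bound state, with binding energy
$$g_1=\sqrt{4+U^2}-2\quad(2\sinh\kappa_1=U),\qquad g_2=\frac{U^2}{1+U}\quad(e^{\kappa_2}=1+U).$$
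At $U_c=2/\sqrt3$ we have $g_2=2g_1=2g$, where $g=4/\sqrt3-2=0.309401\ldots$

A *state* is a translation invariant probability measure $m$ on configurations. It has an ion density $\rho_i(m)$ and a continuous integrated density of states $N_m(E)$. Convex combinations of states are the mixtures of [9]. A *neutral ground state* of density $\rho$ minimizes the electronic energy
$$e(m)=\sup_\mu\Big[\mu\rho-\int_{-\infty}^\mu N_m\,dE\Big]$$
among all states with $\rho_i(m)=\rho$.

The empty state is $m_0$. The *most homogeneous* state $m_s(\alpha)$ has molecules of length $s$ with left ends at $\lfloor i\alpha+\theta\rfloor$, $i\in\mathbb Z$, averaged over $\theta$. For rational $\alpha$ it is the periodic phase $[p/q]_s$ of [9], with $p/q=s/\alpha$.

## 3 Neutral systems. Phase diagram in the canonical ensemble

### 3.1 Results

**Theorem 1.** There is $\eta>0$ such that, for $|U-U_c|<\eta$ and every finite $X$,
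$$W(X)\le |X|\max(g_1,\,g_2/2).$$

Thus at zero density separated atoms are optimal above $U_c$, and separated dimers below it.

**Theorem 2.** There are $\eta,\rho_0>0$ and functions $\rho_d(U),\rho_c(U)$ with the following properties. Both functions vanish for $U\ge U_c$, and $0<\rho_d<\rho_c<\rho_0$ for $U<U_c$. For $|U-U_c|<\eta$ and $0<\rho<\rho_0$ the neutral ground state is unique.

(a) If $\rho\ge\rho_c$, it is $m_1(1/\rho)$, and the Fermi level lies in a spectral gap.

(b) If $\rho_d<\rho<\rho_c$, it is a mixture with positive weights of $m_1(1/\rho_c)$, a dimer crystal $m_2(\alpha_c)$, and $m_0$. Only the weights depend on $\rho$.

(c) If $\rho\le\rho_d$, it is the mixture of $m_0$ and $m_2(\alpha)$ in which the latter has weight $\rho\alpha/2$. The spacing $\alpha(\rho)$ is continuous and nonincreasing, and $\alpha(\rho_d)=\alpha_c$. Every rational value above $\alpha_c$ is taken on an interval of positive length. As $\rho\to0$, $\alpha\sim3\log(1/\rho)/(2\log(1+U))$.

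In (b) and (c) the Fermi level lies inside the band of the empty phase. As $U\uparrow U_c$,
$$\rho_c\sim\frac{2\log3}{3\,|\log(U_c-U)|},\qquad \rho_d\sim\frac{2(2\sqrt3-3)}{\pi}\sqrt{U_c-U}.$$

Both theorems are deduced in Section 4 from the following inequality. Let $n_3(X)$ be the number of ions in runs of length at least 3.

**Proposition 3.** At $U=U_c$ there are constants $\delta_*>0$ and $\delta(d)>0$, $d\ge2$, such that for every finite $X$
$$W(X)\le g|X|-\delta_*n_3(X)-\sum_{\rm gaps}\delta(d).$$

In the rest of this section $U=U_c$ and $0<\varepsilon<U$, so $0.357<\beta<1$. We put
$$c=\frac{1-\beta^3}{F}=\beta+\frac{\beta^3}{1+\beta},\qquad t=2+\varepsilon-U\in(0.845,2).$$

### 3.2 Reduction to blocks

Each run with at least two ions is a *block*. Atoms that follow one another at distance 2 form chains. We group each such chain from the left into blocks $101$, leaving at most one single atom. Every remaining atom is a block. Successive blocks are then at distance $d\ge2$, and $d\ge3$ if both are atoms.

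For a real function $\psi$ on the interval spanned by a block $B$, let $Q_B(\psi)$ be the minimum of the form of $h_B+\varepsilon$ over the extensions of $\psi$ to $\mathbb Z$. Let $u=(u_L,u_R)$ be the end values of $\psi$.

**Lemma 4.** Each block with $n$ ions has matrices $Z\ge0$ and $\Omega$, independent of $\varepsilon$, with these properties.

(i) For almost every $\varepsilon$ there is a linear map $\psi\mapsto y$ such that
$$Q_B(\psi)\ge\langle y,(\varepsilon-Z)y\rangle+|u-\Omega y|^2/c .$$

(ii) $|\Omega y|^2\le\lambda_B\langle y,Zy\rangle$, where $\lambda_B=1/g$ for an atom and $\lambda_B=2.08$ otherwise. The norms of the two rows of $\Omega$ are bounded below uniformly in $B$.

(iii) ${\rm Tr}\,Z=gn$ for atoms and dimers. For all other blocks ${\rm Tr}\,Z\le(g-\delta_*)n$, with a fixed $\delta_*>0$.

*Proof of Proposition 3, given the lemma.* Minimize the form of $h_X+\varepsilon$ over the sites outside the blocks. This leaves $\sum_BQ_B$ and, for successive blocks with facing end values $u,u'$, a term
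$$B_d=\frac{F}{1-\tau^2}\big[\tau^2(u^2+u'^2)-2\tau uu'\big],\qquad\tau=\beta^d .$$
Let $\omega,\omega'$ be the components of the vectors $\Omega y$ belonging to $u,u'$. Minimizing over $u\pm u'$ gives
$$B_d+\frac{(u-\omega)^2+(u'-\omega')^2}{c}\ge-\frac{F\tau}{1+\beta^3\tau}\frac{(\omega+\omega')^2}2+\frac{F\tau}{1-\beta^3\tau}\frac{(\omega-\omega')^2}2 .\tag{1}$$

The function $F\tau=\beta^{d-1}(1-\beta^2)$ increases up to $\beta_*=\sqrt{(d-1)/(d+1)}$, where it takes its maximum $M_d$. We have $M_2=2/(3\sqrt3)$ and $M_d\le1/4$ for $d\ge3$. Set $S_d=F\tau$ for $\beta\le\beta_*$ and $S_d=M_d$ otherwise. Then $S_d$ is nonincreasing in $\varepsilon$, and on the closed interval $0\le\varepsilon\le U$
$$\frac{F\tau}{1+\beta^3\tau}<S_d<\frac{F\tau}{1-\beta^3\tau}.$$
Only the right inequality for $\beta\ge\beta_*$ needs proof.

- For $d\ge3$ its right side is at least $\sinh\kappa/\sinh\kappa d$. This increases with $\beta$ and exceeds $M_d$ at $\beta_*$.
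- For $d=2$ the reciprocal of its right side is $\beta^{-1}+\beta+\beta^3/(1+\beta)$. This is convex, and at most $2.5<1/M_2$ at both ends of $[\beta_*,1]$.

Hence (1) is at least $-2S_d\omega\omega'+\delta'(d)(\omega^2+\omega'^2)$ for some $\delta'(d)>0$. The form of $h_X+\varepsilon$ therefore dominates $\langle y,(\varepsilon-Y(\varepsilon))y\rangle$, where
$$\langle y,Y(\varepsilon)y\rangle=\sum_B\langle y_B,Z_By_B\rangle+\sum\big[2S_d(\varepsilon)\omega\omega'-\delta'(d)(\omega^2+\omega'^2)\big].$$
Let $\Lambda_j(\varepsilon)$ be the $j$-th largest eigenvalue of $Y(\varepsilon)$. The min–max principle and continuity give $\varepsilon_j\le\Lambda_j(\varepsilon_j)$.

We now argue as in [13, 14]. Changing the sign of $y$ on all blocks to the right of a gap reverses only that gap's term $S_d\omega\omega'$. So for $\varepsilon>\varepsilon'$, $Y(\varepsilon)$ is an average of orthogonal conjugates of $Y(\varepsilon')$. By Ky Fan's inequality, $\Lambda_1+\dots+\Lambda_k$ is nonincreasing in $\varepsilon$. With $\varepsilon_1\ge\varepsilon_2\ge\cdots$, induction on $k$ gives
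$$\sum_{j\le k}\varepsilon_j\le\sum_{j\le k}\Lambda_j(\varepsilon_k)\le\sum_{j\le k}\Lambda_j(0).$$

For successive blocks $M_d^2\lambda_B\lambda_{B'}<1$, because $(4/27)(2.08)/g<0.997$ and $1/(16g^2)<1$. After decreasing $\delta'(d)$, (ii) therefore gives $Y(0)\ge0$. Thus $W(X)\le{\rm Tr}\,Y(0)$, and (ii) and (iii) give the proposition. The gap inside a block $101$ is covered by (iii). ∎

### 3.3 Proof of Lemma 4 for the blocks 1, 101, 111 and 11111

We treat even and odd functions separately, with $u_\pm=(u_L\pm u_R)/\sqrt2$. Let $G(\varepsilon)$ be the expectation of $(h_B+\varepsilon)^{-1}$ in the vector representing $u_\pm$. If the sector has exactly one bound state, with binding energy $z$, then
$$G=\frac{w^2}{\varepsilon-z}+G_c ,$$
where $G_c$ is the contribution of the band. Let $y$ be the component along the bound state. The Cauchy–Schwarz inequality gives
$$Q\ge(\varepsilon-z)y^2+(u_\pm-wy)^2/G_c .\tag{2}$$
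So (i) holds in this sector whenever $G_c\le c$.

For an atom $u_-=0$, and
$$G=\frac2{F-U}=\frac1{\varepsilon-g}+\frac{\beta}{1-\beta^2/3}.$$
The last term is at most $c$ because $\beta^2+\beta\le2$. This proves the lemma for an atom.

For the other blocks the band has spectral weight $1-w^2$. Cauchy–Schwarz gives $-G_c'\ge G_c^2/(1-w^2)$, so
$$1/G_c(\varepsilon)\ge1/G_c(0)+\varepsilon/(1-w^2).\tag{3}$$
If $G_c(0)\le1/2$, then $G_c\le1/(2+\varepsilon)\le\beta\le c$.

In the table below, each $1/G$ increases between its poles and has exactly one zero $z>0$. The zero is located by a sign change. The last two columns follow from $w^{-2}=(1/G)'(z)$, $d\beta^{-1}/d\varepsilon=(1-\beta^2)^{-1}$ and $G_c(0)=G(0)+w^2/z$.

| sector | $1/G$ | $z$ | $w^2/z$ | $G_c(0)$ |
|---|---|---|---|---|
| 101, even | $\beta^{-1}-U-2/(2+\varepsilon)$ | (0.47, 0.48) | < 1.3 | < 0.44 |
| 111, even | $\beta^{-1}-U-2/t$ | (0.79, 0.80) | < 0.66 | < 0.27 |
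| 11111, odd | $\beta^{-1}-U-1/t$ | (0.44, 0.45) | < 1.17 | < 0.43 |
| 11111, even | $\beta^{-1}-U-t/(t^2-2)$ | (0.96, 0.97) | < 0.25 | < 2.25 |

The first three sectors are settled by (2) and (3). In the remaining sectors we introduce an artificial level at $1/8$.

Put $D=w'^2+c(\varepsilon-\frac18)$. Minimization over $\theta$ shows that
$$x\ge(\varepsilon-\tfrac18)\theta^2+(1-w'\theta)^2/c\tag{4}$$
has a solution $\theta$ if $D<0$, and also if $D>0$ and $xD\ge\varepsilon-\frac18$. For $x>0$ the condition is automatic when $\varepsilon<\frac18$. When $\varepsilon>\frac18$ it reads $1/x\le c+w'^2/(\varepsilon-\frac18)$.

*Even sector of 11111.* We apply (4) to the last term of (2), with $x=1/G_c$ and $w'^2=0.22$. Here $w^2>0.2$, so (3) gives $x\ge0.44+1.25\varepsilon$. Also $c\ge\beta\ge1/(1.65+\varepsilon)$. The condition then follows from
$$0.525\varepsilon^2-0.6907\varepsilon+0.31>0 .$$
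Property (ii) holds since $0.25+8\cdot0.22<2.08$.

*Odd sectors of 101 and 111.* Here $Q=xu_-^2$ with $x=\beta^{-1}-U$. We apply (4) with $w'^2=0.26=2.08/8$.

If $x<0$, then $\varepsilon<0.021$ and $x>-0.16$. So $D>0$ implies $xD>-0.042>\varepsilon-\frac18$.

If $\varepsilon>\frac18$, then $\beta<0.704$ and
$$(\varepsilon-\tfrac18)\Big(\frac1x-c\Big)=\frac{\beta(1-\frac{17}8\beta+\beta^2)}{1-U\beta}\Big[U-\frac{\beta(1-U\beta)}{1+\beta}\Big].$$
The first factor is below $0.24$. Indeed, the cubic $0.24(1-U\beta)-\beta+\frac{17}8\beta^2-\beta^3$ has its minimum on this range near $\beta=0.433$, where it exceeds $0.004$. The bracket is convex and is below $1.08$ at $\beta=0.357$ and $0.704$. So the product is below $0.26$.

The traces of $Z$ for $101$, $111$ and $11111$ are at most
$$0.605<2g,\qquad0.925<3g,\qquad1.545<5g .$$

### 3.4 Proof of Lemma 4 for the other runs

Let $n$ be even, or odd with $n\ge7$. With $\beta_2=1/(1+U)$,
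$$Q_B=\sum_{i<n}(\psi_i-\psi_{i+1})^2+(\varepsilon-U)\sum_i\psi_i^2+(1-\beta)(\psi_1^2+\psi_n^2).$$
Place *nodes* on the bonds $(1,2),(3,4),\ldots$ if $n$ is even, and on $(1,2),(6,7),(8,9),\ldots$ if $n$ is odd. At a node put $s=(\psi_i+\psi_{i+1})/2$ and write
$$(\psi_i-\psi_{i+1})^2=2(\psi_i-s)^2+2(\psi_{i+1}-s)^2 .$$
Then $Q_B$ splits into two ends, with one ion each, and cells with two or five ions.

Define
$$x=\beta^{-1}-1-U,\qquad k=x+2,\qquad\varphi^2=(1-\beta_2^2)/2,\qquad\gamma=\varphi^2k^2/4 .$$
At each node set $s=\sqrt\gamma\,y$.

*Ends.* An end contributes
$$2(u-s)^2+xu^2=k(u-\varphi y)^2+\tfrac12\varphi^2xk\,y^2 .$$
We have $k\ge1/c$, since this is equivalent to $(U-1)(3+\varepsilon)\le1$. Moreover
$$\varphi^2xk-(\varepsilon-2g)=x^2(\varphi^2-\beta\beta_2^2)\ge0 .$$
So the end dominates $(\varepsilon/2-g)y^2+(u-\varphi y)^2/c$. It contributes $g$ to ${\rm Tr}\,Z$. Since $\varphi^2/g<1.3$, it gives (ii), provided the cells contribute nonnegative matrices to $Z$.

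*Bounds on $\gamma$.* As a function of $\beta^{-1}$, the quantity $k^2-5.2\varepsilon$ has a convex derivative, hence at most two critical points. They lie near $\beta^{-1}=1.37$ and $2.23$, with values $0.957\ldots$ and $0.779\ldots$ The end values are $0.714\ldots$ and $0.978\ldots$ So it lies in $[0.71,0.98]$. Since $\varphi^2/4=0.098076\ldots$,
$$0.51t-0.362\le\gamma\le0.51t-0.334 .\tag{5}$$

For a cell with node variables $y,y'$, put $y_\pm=(y\pm y')/\sqrt2$. The stationary value of its form at fixed nodes is $\gamma(f_+y_+^2+f_-y_-^2)$. The cell must supply $\varepsilon/2$ to each of its two nodes.

*Cells with two ions.* The stationary value is a minimum, and
$$f_+=2(t-2)/t,\qquad f_-=2t/(t+2).$$
By (5),
$$\varepsilon/2-\gamma f_+\le2.28536-0.52t-1.336/t<0.6184,$$
$$(t+2)(\varepsilon/2-\gamma f_-)\le-0.52t^2+1.3014t-0.8452<0 .$$
So the cell contributes $0.6184\,y_+^2$ to $\langle y,Zy\rangle$, and $0.6184<2g$.

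*The cell with five ions.* With $a=t^2-t-1$ and $b=t^2+t-1>0$,
$$f_-=\frac{2a}b,\qquad f_+=\frac{2(t-2)b}{(t+2)a}.$$
In the odd sector the stationary value is a minimum. For $a\le0$, (5) gives
$$b(\varepsilon/2-\gamma f_--0.45)\le-0.52t^3+1.3154t^2-1.0206t+0.2046 .$$
For $t\ge0.845$ this cubic is largest near $t=1.08$, where it is below $-0.018$. For $a>0$ the bound increases by at most $0.056$, while the cubic is below $-0.2$. So the odd sector contributes $0.45\,y_-^2$.

The even sector with nodes fixed at zero has one bound state, with binding energy $z_0=0.77273\ldots$, where $a=0$. Its form thus dominates $\gamma f_+y_+^2+(\varepsilon-z_0)\xi^2$, with $\xi$ linear in $\psi$. We add one variable $\tilde y$, and let this sector contribute the positive form
$$0.19\,y_+^2+2\sqrt{0.13}\,y_+\tilde y+0.9\,\tilde y^2 .$$
After completing the square in $\tilde y$, the required lower bound is
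$$\Big(\frac\varepsilon2-0.19-\frac{0.13}{\varepsilon-0.9}\Big)y_+^2+(\varepsilon-0.9)\zeta^2,$$
where the linear function $\zeta$ is at our disposal. We choose:

- $\zeta=0$ for $\varepsilon>0.9$;
- a large multiple of $y_+$ for $z_0<\varepsilon<0.9$;
- $\zeta=\xi\sqrt{(z_0-\varepsilon)/(0.9-\varepsilon)}$ for $\varepsilon<z_0$.

It remains to check
$$\varepsilon/2-\gamma f_+\le0.19+0.13/(\varepsilon-0.9)\qquad\text{for }\varepsilon\notin[z_0,0.9].\tag{6}$$

For $\varepsilon>0.9$ put $v=2-t<0.255$. Then $\gamma\le0.686$, $b/(t+2)\le5/4$ and $a\ge2.36(0.38-v)$. The left side of (6) is at most $0.578+0.73v/(0.38-v)$. The right side is at least $0.69+0.5v/(0.255-v)$, which is larger term by term.

For $\varepsilon<z_0$ use the partial fraction expansion
$$f_+=\Big[2-\frac{1.6}{t+2}-\frac{2.0944\ldots}{t+0.6180\ldots}\Big]+\frac{0.30557\ldots}{z_0-\varepsilon}.$$
The bracket is concave and exceeds $0.8\varepsilon$ at both ends of $[0,z_0]$. Also $\gamma\ge0.069+0.51\varepsilon$. So the right side of (6) minus the left side is at least
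$$0.034-0.445\varepsilon+0.408\varepsilon^2+\frac{0.1414}{0.7728-\varepsilon}-\frac{0.13}{0.9-\varepsilon}.$$
The difference of the last two terms has positive Taylor coefficients. Keeping the first three gives the lower bound $0.072-0.37\varepsilon+0.53\varepsilon^2>0$.

This cell contributes $0.45+0.19+0.9=1.54<5g$ to the trace. A run with $n\ge4$ has at least $n/7$ cells, so (iii) follows. ∎

## 4 Phase diagram in the grand canonical ensemble

Let $\mu\ge0$ be the Fermi level and $\nu$ the cost of an ion. Put
$$\Phi(m)=\int_{-\infty}^\mu N_m\,dE-\nu\rho_i(m),\qquad P=\max_m\Phi(m).$$
The functional $\Phi$ is affine and weakly continuous, so the maximizers are the mixtures of ergodic maximizers. The empty state gives
$$P\ge p_0(\mu):=\int_0^\mu\frac{k(E)}\pi\,dE\sim\frac{2\mu^{3/2}}{3\pi},\qquad E=2-2\cos k(E).$$

We assume that $|U-U_c|$, $|\nu-g|$ and $\mu$ are below a small $\eta$. Proposition 3 then gives $P\le3\eta$. When $P>0$ we write $\ell=\log(1/P)$. From now on $c$ and $C$ denote positive constants, uniform in these parameters. We shall use
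$$1<2\kappa_1<2\kappa_2<2 .$$

### 4.1 Interaction of distant molecules

Impose $\psi(x)+\psi(x+1)=0$ on each dimer and $\psi=0$ on every other ion. Let $J(X)$ be the number of these constraints. The form of $h_X$ then splits into cells, one for each gap.

A dimer ion with value $u$ contributes $(2-U)u^2\ge u^2/2$ to its cell. This dominates the kinetic energy of extending the function by $u/2$ on one more site. So each cell has no more eigenvalues below $E\ge0$ than a free Dirichlet interval of $d+3$ sites.

Let $N_X(E)$ count the eigenvalues below $E$ of $h_X$ restricted to the smallest interval containing $X$. For $0\le E<1$ we obtain
$$N_X(E)\le J(X)+\sum_{\rm gaps}\lfloor(d+4)k(E)/\pi\rfloor .\tag{7}$$
The same argument shows that $h_X$ has at most $J(X)$ negative eigenvalues on $\mathbb Z$.

Call $X$ *dilute* if it consists of molecules and all its gaps are at least a large constant $R$. If a gap $d$ splits $X$ into $X'$ and $X''$, put
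$$I=W(X')+W(X'')-W(X).$$

**Lemma 5.** Let $X$ be dilute, with shortest gap $d_0$. Then $|I|\le Ce^{-d}$. If $d\le6d_0$, then moreover:

(i) $I\asymp e^{-2\kappa_1d}$ if the gap joins an atom and a dimer;

(ii) $I\asymp d\,e^{-2\kappa_sd}$ if it joins two molecules of length $s$, and either $d=d_0$ or all molecules of $X$ have length $s$.

*Proof.* The binding energies are the zeros of $a_X=\det\big(1-U(-\Delta+\varepsilon)^{-1}|_X\big)$. Let $G_X=(h_X+\varepsilon)^{-1}$. The reflection coefficient of $X$ at its end ion $x$ is $r_X=1-FG_X(x,x)$. For a single molecule call it $r_s$, and let $\sigma_s$ be $F$ times its Green function between its two ends.

The free Green function couples the two sides of a gap with rank one. This gives the factorization
$$a_X=a_{X'}a_{X''}(1-r_{X'}r_{X''}\beta^{2d}).$$
It also shows that appending a molecule at distance $d$ changes the reflection coefficient by
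$$r\mapsto r_s+\frac{\sigma_s^2\,r\beta^{2d}}{1-r_s\,r\beta^{2d}}.\tag{8}$$
Near $g_s$, both $-r_s$ and $\sigma_s$ equal $A_s/(\varepsilon-g_s)+O(1)$, with $A_s>0$. Near the other level they are analytic. At $U_c$ one computes $r_2(g_1)=2$, so $r_2(g_1)>0$ for nearby $U$.

Take circles of radius $\varrho$ about $g_1$ and $g_2$, where $\varrho=0.02$, or $\varrho=1/d$ when $d\le6d_0$. On them $|\beta^2|\le e^{-1}$. By induction in (8), the reflection coefficient of a dilute configuration differs from that of its end molecule by $O(\varrho^{-3}e^{-d_0})$.

Rouché's theorem puts one zero per molecule inside the circles. By the bound $J(X)$ there are no other bound states. Therefore
$$I=\frac1{2\pi i}\oint\log(1-r_{X'}r_{X''}\beta^{2d})\,d\varepsilon .$$
The choice $\varrho=0.02$ gives $|I|\le Ce^{-d}$.

The choice $\varrho=1/d$ shows that $I$ is minus the sum of the residues of $r_sr_{s'}\beta^{2d}$, up to $O(d^Ce^{-d_0-2\kappa_1d})$. If $X$ has no atoms, the circle about $g_1$ is omitted and $\kappa_2$ replaces $\kappa_1$ in the error. Since $d\kappa/d\varepsilon=1/F$, the leading terms are
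$$\frac{dA_s^2e^{-2\kappa_sd}}{\sinh\kappa_s}\quad(s=s'),\qquad A_1r_2(g_1)e^{-2\kappa_1d}\quad(s\ne s').$$
They dominate the errors in the stated cases, because $1+2\kappa_1>2\kappa_2$. ∎

### 4.2 The Farey tree

Consider $N$ molecules of length $s$ at positions $x_i$, with all gaps in $[L,6L]$ and $L$ large. Their interaction energy is $V=Ng_s-W$.

For a stationary sequence of gaps, let $\mathcal V$ be the mean interaction energy per molecule. The recursion (8) is a contraction, so $\mathcal V$ is the expectation of a continuous function of the gaps. Write $V_s(\alpha)$ for its value in $m_s(\alpha)$. By Lemma 5,
$$V_s(\alpha)\asymp\alpha e^{-2\kappa_s\alpha}.\tag{9}$$

**Lemma 6.** A stationary sequence of gaps in $[L,6L]$ with mean spacing $\alpha$ has $\mathcal V\ge V_s(\alpha)$. If it is ergodic, equality holds only for $m_s(\alpha)$. For large $\alpha$, the function $V_s$ is convex and has a corner at every rational.

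*Proof.* The contour formulas above define $V$ for real gaps $d_a$. We first show that
$$-\partial_{x_i}\partial_{x_j}V\ge c_{|i-j|}>0\qquad(i\ne j),\tag{10}$$
where the constants depend on $L$ but not on $N$ or the gaps.

Let $r_{\le a}$ and $r_{>a}$ be the reflection coefficients on the two sides of gap $a$. Differentiating (8), for $a\le b$ the derivative $H_{ab}=\partial_{d_a}\partial_{d_b}\log a_X$ is
$$H_{ab}=-\frac{4\kappa^2r_{\le a}r_{>b}\beta^{2d_a}}{(1-r_{\le a}r_{>a}\beta^{2d_a})^2}\prod_{l=a+1}^b\frac{\sigma_s^2\beta^{2d_l}}{(1-r_sr_{>l}\beta^{2d_l})^2}.$$
For $i<j$, the left side of (10) is the contour integral of
$$H_{i,j-1}-H_{i-1,j-1}-H_{i,j}+H_{i-1,j}.$$
Where $|\varepsilon-g_s|\asymp1/L$, the last three terms are smaller than the first by a factor $O(L^2e^{-L})$.

Let $n=j-i$, and let $\bar d$ be the mean of $d_i,\dots,d_{j-1}$. Substitute $\varepsilon=g_s-2\zeta\sinh\kappa_s/\bar d$. The integral becomes a positive multiple of
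$$\frac1{2\pi i}\oint e^{n\Psi(\zeta)}d\zeta,\qquad\Psi=2\zeta-2\log\zeta+\Psi_1(\zeta).$$
Here $\Psi_1$ is analytic and $O(1/L)$ on $\frac12\le|\zeta|\le2$, and real on the real axis.

So $\Psi$ has a real critical point $\zeta_0=1+O(1/L)$, and for $|\theta|\le\pi$
$$\Psi(\zeta_0e^{i\theta})-\Psi(\zeta_0)=2(e^{i\theta}-1-i\theta)+O(\theta^2/L).$$
Integration over $|\zeta|=\zeta_0$ gives
$$\zeta_0e^{n\Psi(\zeta_0)}\Big[e^{-2n}\frac{(2n)^{2n-1}}{(2n-1)!}+O\Big(\frac1{L\sqrt n}\Big)\Big].$$
The first term in the bracket is at least $c/\sqrt n$. This proves (10) for all $n$ at once.

We now follow [15]. Fix integers $p\ge1$ and $q$. Put $x_i'=x_{i+p}-q$ and $\delta_i=x_i'-x_i$. The pointwise minimum and maximum of $x$ and $x'$ have stationary gaps in $[L,6L]$ and the same mean spacing as $x$. Integrating (10) over the parallelogram spanned by these four sequences gives
$$2\mathcal V(x)\ge\mathcal V(x\wedge x')+\mathcal V(x\vee x')+\sum_{n\ne0}c_{|n|}\,\mathbb E[\delta_0^+\delta_n^-].\tag{11}$$

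Let $x$ minimize $\mathcal V$ among sequences with given period and mean spacing. By (11), $\delta$ never takes both signs. Hence for every $p$ the differences $x_{i+p}-x_i$ take at most two consecutive values. By the Morse–Hedlund classification of balanced sequences [16], an ergodic sequence with this property has the law of $\lfloor i\alpha+\theta\rfloor$.

This proves $\mathcal V\ge V_s(\alpha)$ for periodic sequences. Periodic measures are weakly dense and $m_s(\alpha)$ depends continuously on $\alpha$, so the inequality holds in general. Applied to mixtures it gives convexity. If an ergodic sequence gives equality, (11) again forces it to be balanced.

Finally, subtracting $\frac14c_p\sum_i(x_{i+p}-x_i)^2$ from $V$ preserves the positivity in (10). So $V_s-\frac14c_pQ_p$ is also convex, where $Q_p(\alpha)$ is the mean of $(x_p-x_0)^2$ in $m_s(\alpha)$. The function $Q_p$ is the linear interpolation of $(p\alpha)^2$ at the points of $\mathbb Z/p$. Thus $V_s$ has a corner at each of these points. ∎

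### 4.3 Exclusion of defects

**Proposition 7.** If $\eta$ is small and $P>0$, every ergodic maximizer is $m_0$, or a state $m_s(\alpha)$ with gaps in $[\ell/2,3\ell]$.

*Proof.* Let $\|X\|$ be the number of sites in the smallest interval containing $X$, and put
$$K(X)=P\|X\|+\nu|X|-\int_{-\infty}^\mu N_X\,dE .$$
Repeating that interval periodically, with the decoupled Fermi seas as a trial state, shows that $K\ge0$. On long typical segments of a nonempty ergodic maximizer, $K(X)=o(\|X\|)$.

Define
$$v(d)=Pd-\int_0^\mu\lfloor(d+4)k/\pi\rfloor\,dE,$$
$$\tilde K(X)=\sum_{\rm runs}[\nu n+P(n-1)]-\mu J(X)+\sum_{\rm gaps}v(d)-W(X),$$
where $n$ is the length of a run.

The integral in $v$ vanishes unless $d\ge cP^{-1/3}$. When it does not vanish, there are two cases.

- If $P\ge2p_0(\mu)$, then $v\ge Pd/2-2P$.
- Otherwise the fractional part of $(d+4)k/\pi$ gives $v\ge c\mu-4P\ge c'P^{2/3}$.

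Hence
$$v(d)=Pd\ \text{ for }d\le\ell^2,\qquad v(d)\ge P\ell^2\ \text{ for }d\ge\ell^2 .$$

By (7), $K\ge\tilde K$. If $X$ is dilute with gaps at most $\ell^2$, then also $K\le\tilde K+C$, since the boundary conditions change eigenvalue counts by at most 2. For such $X$ we therefore have $\tilde K\ge-C$.

Call a gap *regular* if it joins two molecules of equal length and lies in $[\ell/2,3\ell]$. Let ${\rm def}(X)$ be $n_3(X)$ plus the number of irregular gaps. We claim that
$$\tilde K(X)\ge P\,{\rm def}(X)-CP\ell .\tag{12}$$
Given (12), a nonempty ergodic maximizer has no defects almost surely. Its value of $\Phi$ is then $(g_s+\mu-s\nu-\mathcal V)/\alpha$, and Lemma 6 finishes the proof.

*Dilute $X$.* While the shortest gap is below $\ell/2$, replace it by $\lceil2\ell\rceil$. By Lemma 5 this lowers $\tilde K$ by at least $cP^{\kappa_2}-CP\ell\ge P$. Next replace each gap above $3\ell$ by $\lceil2\ell\rceil$. Each replacement lowers $\tilde K$ by at least $P\ell-CP\ge P$.

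Now cut at the $M$ gaps that join an atom and a dimer. Each cut lowers $\tilde K$ by
$$Pd+I\ge Pd+ce^{-2\kappa_1d}\ge\frac{P\ell}{2\kappa_1}-CP .$$
Each resulting piece $Y$ has one molecule length $s$. Repeat it many times, with gaps $\lceil(\ell+\log\ell)/(2\kappa_s)\rceil$ between the copies. The bound $\tilde K\ge-C$ and Lemma 5(ii) give
$$\tilde K(Y)\ge-\frac{P\ell}{2\kappa_s}-CP\log\ell .$$
The pieces alternate between $s=1$ and $s=2$. So the cuts and the pieces together contribute at least
$$MP\Big[\frac\ell4\Big(\frac1{\kappa_1}-\frac1{\kappa_2}\Big)-C\log\ell\Big]-CP\ell\ge MP-CP\ell .$$
This proves (12) for dilute $X$.

*General $X$.* Across any gap $d$,
$$W(X)\le W(X')+W(X'')+C_1/d .$$
To see this, take a partition $\chi_1^2+\chi_2^2=1$ that varies only in the gap, with steps $O(1/d)$. The operator $h_X-\chi_1h_{X'}\chi_1-\chi_2h_{X''}\chi_2$ has $O(d)$ nonzero entries of size $O(d^{-2})$. Take its trace against the negative spectral projection of $h_X$.

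Let $\delta_0$ be the minimum of $\delta_*$ and the $\delta(d)$ with $d\le R$. Fix $R_1>\max(R,8C_1/\delta_0)$, and split $X$ into clusters at the gaps of length at least $R_1$.

Consider a non-dilute cluster $Y$ with $n$ ions. By Proposition 3, at $U=U_c$
$$gn-W(Y)\ge\max(\delta_0,\delta_1n),$$
with $\delta_1>0$ depending only on $R_1$. Changing the parameters by $\eta$ costs at most $3\eta n$. So for small $\eta$,
$$\tilde K(Y)\ge\delta_0/2+\delta_1n/4 .$$
Cut $X$ on both sides of every such cluster. The remaining pieces are dilute. The term $\delta_0/2$ pays for two cuts and for the error $CP\ell$ of one dilute piece. The term $\delta_1n/4$ exceeds $P$ times the at most $2n+1$ defects in or next to $Y$. This proves (12). ∎

### 4.4 The phase diagram, and the proofs of Theorems 1 and 2

For small $P$ put
$$T_s(P)=\min_{\alpha\ge\alpha_0}\,[V_s(\alpha)+P\alpha],$$
with $\alpha_0$ a large constant. By Lemma 6, $V_s$ is strictly convex. The minimizer $\alpha_s(P)=T_s'(P)$ is therefore unique, continuous and nonincreasing. It takes each large rational value on an interval of positive length. By (9),
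$$\alpha_s(P)\sim\frac{\ell}{2\kappa_s},\qquad T_s(P)\sim\frac{P\ell}{2\kappa_s}.$$

Let $b_s=g_s+\mu-s\nu$. Then $\Phi(m_s(\alpha))\ge(b_s-V_s(\alpha))/\alpha$. When the gaps are at most $\ell^2$, equality holds and the electron density is $1/\alpha$. Hence, whenever $P>0$,
$$p_0(\mu)\le P,\qquad b_1\le T_1(P),\qquad b_2\le T_2(P).\tag{13}$$
By Proposition 7 at least one of these is an equality. The ergodic maximizers are exactly those among $m_0$, $m_1(\alpha_1(P))$ and $m_2(\alpha_2(P))$ whose inequality is an equality. Since the $T_s$ are strictly increasing, these conditions determine $P$ when $\mu>0$.

*Proof of Theorem 1.* Take $\mu=0$ and $\nu=\max(g_1,g_2/2)$. Then $b_s\le0$, so for $P>0$ no inequality in (13) could be an equality. Thus $P=0$. If some $X$ had $W(X)>\nu|X|$, widely spaced copies of it would give $P>0$. ∎

*Proof of Theorem 2.* Every state with $\rho_i(m)=\rho$ satisfies $e(m)\ge(\mu-\nu)\rho-P$. Equality holds exactly when $m$ is a maximizer and $N_m(\mu)=\rho$. It therefore suffices to find, for each $\rho$, parameters $(\mu,\nu)$ with exactly one such neutral maximizer.

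Let $\mu_0(P)$ be the inverse of $p_0$, and let $n_0(P)=k(\mu_0)/\pi$ be the corresponding electron density of the empty phase. Put
$$\Gamma=g_2-2g_1,\qquad D(P)=\mu_0(P)-2T_1(P)+T_2(P).$$
Then $b_2-2b_1=\Gamma-\mu$, and $\Gamma\sim(2\sqrt3-3)^2(U_c-U)$.

Since $\mu_0'=1/n_0\gg\ell$, the function $D$ is strictly increasing for small $P$, and $D\sim(3\pi P/2)^{2/3}$. For $U<U_c$ define $P_c$ by $D(P_c)=\Gamma$. For $U\ge U_c$ set $P_c=0$. We work below a small fixed pressure, and shrink the interval of $U$ so that $P_c$ lies well below it.

*Case $P>P_c$.* Choose $\mu$ slightly below $\mu_0(P)$, and $\nu$ so that $b_1=T_1(P)$. The other two inequalities in (13) are strict. The only maximizer is $m_1(\alpha_1(P))$, which is neutral. By (7), its integrated density of states is constant near $\mu$. These states cover all small densities above $\rho_c:=1/\alpha_1(P_c)$.

*Case $0<P<P_c$.* Choose $\mu=\mu_0(P)$, and $\nu$ so that $b_2=T_2(P)$. Then
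$$2b_1=2T_1(P)+D(P)-\Gamma<2T_1(P).$$
The maximizers are the mixtures of $m_0$ and $m_2(\alpha_2(P))$, with weights $w_0$ and $w_2$. Neutrality means $w_0n_0=w_2/\alpha_2$. This fixes the weights and gives
$$\rho=\frac{2}{\alpha_2(P)+1/n_0(P)},\qquad w_2=\frac{\rho\,\alpha_2(P)}2 .$$
This density increases strictly and continuously from 0 to its value $\rho_d$ at $P_c$. As $P\to0$ we have $\ell\sim3\log(1/\rho)$. With the properties of $\alpha_2$, this gives (c) for $\rho<\rho_d$.

*Case $P=P_c>0$.* With the same choice, all three conditions in (13) are equalities. The neutral maximizers are the mixtures of the atomic crystal of density $\rho_c$ with the preceding mixture of density $\rho_d$. Since $\rho_d=O(P_c^{1/3})\ll\rho_c$, there is exactly one for each $\rho\in[\rho_d,\rho_c]$. This gives (b), with $\alpha_c=\alpha_2(P_c)$, and the endpoints of (a) and (c).

Finally, as $U\uparrow U_c$ we have $\mu_0(P_c)\sim\Gamma$, $\ell\sim\frac32\log(1/\Gamma)$ and $2\kappa_1\to\log3$. Hence $\rho_c\sim\log3/\ell$ and $\rho_d\sim2\sqrt\Gamma/\pi$, as stated. ∎

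## 5 Conclusions

The value $2/\sqrt3$, obtained in [9] by comparing two ions, is a true transition point of the chain with arbitrarily many ions. Just below it the dilute system forms dimers with one bound electron each. The dimers condense into a most homogeneous crystal, and their other electrons form a metal in the ion-free region.

At a fixed, sufficiently small density, lowering $U$ turns an insulator into a conductor. The three-phase mixtures seen numerically in [9, 10] lie between the atomic and the molecular regimes. Near $U_c$ they occupy almost all densities below $\rho_c$.

The results are local in the coupling, and the constants $\eta$ and $\rho_0$ are not explicit. We have not shown that atoms are optimal for every $U>2/\sqrt3$. Nor have we treated the larger molecules predicted at smaller $U$, or the boundary of the segregated domain.
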